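# Exact Plateau and Proof of Disorder-Enhanced Transport with Long-Range Hopping: Application to Molecular Chains in Optical Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson localization makes the current through a disordered wire exponentially small. Simulations have shown that all-to-all hopping, or coupling to a cavity mode, produces instead a disorder-enhanced transport (DET) regime followed by a disorder-independent transport (DIT) regime. Here we prove the existence of both regimes for the stationary current, with nearest-neighbor hopping included. At every fixed disorder strength the typical current through $N$ sites is of order $1/N^2$. Across the DET regime it grows by at least a factor $N$, up to logarithms. In the DIT regime we obtain its exact value, its limiting distribution, and the crossover that ends the plateau. The plateau begins at a disorder independent of $N$ and ends a factor $\ln N$ before the energy gap closes. A chain in a cavity has the same plateau but a different crossover.

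*Introduction.—*Disorder localizes the eigenstates of a one-dimensional wire and blocks transport over long distances [1]. A coupling shared by all sites, such as a cavity mode, offers a way around this obstacle [2]. Chávez, Mattiotti, Méndez-Bermúdez, Borgonovi and Celardo [3] found that the current then responds to disorder in an unusual way. After an initial drop it increases (DET), and then stays constant over several decades of disorder (DIT), scaling as $1/N^2$. These laws were obtained numerically, and their thresholds were estimated from the shape of the eigenfunctions.

Much is known without nearest-neighbor hopping, where the eigenfunctions are explicit. The spectral statistics, the semilocalized dark states and their escape and transfer rates have been analyzed in Refs. [4–7]. More recently, Zanardini *et al.* [8] found DET numerically for power-law hopping. Gurevich and Kolodrubetz [9] derived approximate formulas for the spatial variance, and traced its weak-disorder minimum to the small overlap of Anderson states with the uniform state. To our knowledge, neither the $1/N^2$ law nor the enhancement has been proved for the current of Ref. [3], and the height of its plateau has not been calculated.

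Here we solve these three problems. We reduce the current exactly to a sum over eigenstates of the closed system, and then determine the size of this sum. All proofs are given in the Supplementary Material (SM).

*Model.—*We consider the Hamiltonian of Ref. [3],

$$H=H_0-\frac{\gamma}{2}\sum_{i\ne j}|i\rangle\langle j|,\qquad H_0=\sum_{j=1}^N\epsilon_j|j\rangle\langle j|+\Omega\sum_{j=1}^{N-1}\big(|j\rangle\langle j+1|+{\rm h.c.}\big),\tag{1}$$

where $\gamma,\Omega>0$ and the $\epsilon_j$ are independent and uniform in $[-W/2,W/2]$. A single excitation is pumped onto site $1$ at rate $\gamma_p/\hbar$ and drained from site $N$ at rate $\gamma_d/\hbar$. As proved in Ref. [3], the stationary Lindblad current is

$$I=\frac1{\tau+\hbar/\gamma_p},\qquad \tau=\frac{\gamma_d}{\hbar}\int_0^\infty t\,\big|\langle N|e^{-iH_{\rm eff}t/\hbar}|1\rangle\big|^2dt,\tag{2}$$

with $H_{\rm eff}=H-\frac i2\gamma_d|N\rangle\langle N|$. The typical current is $I^{\rm typ}=\exp(\mathbb E\ln I)$, where $\mathbb E$ is the disorder average.

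Two dimensionless parameters control the results:

$$w=\min(1,W/\Omega),\qquad \lambda=\frac{2\max(W,\Omega)}{N\gamma}.\tag{3}$$

Throughout we assume

$$N\ge N_0,\qquad \lambda\le N,\qquad W\ge C_0\,\Omega\sqrt{\ln N/N},\tag{4}$$

with sufficiently large constants $N_0$ and $C_0$. Up to the value of $C_0$, the last condition is the DET threshold $W_1$ of Ref. [3]. The letters $c,C$ denote positive constants that depend only on upper bounds for $\gamma_d/\Omega$ and $\gamma_d/\gamma_p$. The main results of Ref. [3] have both ratios equal to one.

*Results for long-range systems.—*Let $\psi_\alpha$ be the normalized eigenstates of $H$. Our starting point is the identity

$$\frac{\gamma_d\tau}{\hbar}=A+\frac{\gamma_d^2}{8}\frac{\partial^2A}{\partial\epsilon_N^2},\qquad A=\sum_\alpha r_\alpha^2,\qquad r_\alpha=\frac{\psi_\alpha(1)}{\psi_\alpha(N)},\tag{5}$$

in which $A$ is a quadratic polynomial in $\epsilon_N$. It holds at every drain strength. The competition between slow draining and Zeno blocking is familiar [10], and a sum similar to $A$ was found numerically to approximate $\gamma_d\tau/\hbar$ in Ref. [8]. Equation (5) shows that the current is limited by the states that are large at the source and small at the drain.

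**Theorem 1 (size scaling and DET).** *Under the conditions (4),*

$$c\,w^{C}\;\le\;\frac{\hbar}{\gamma_d}N^2(1+\lambda)^2\,I^{\rm typ}\;\le\;C\,w^2\ln^{32}(e/w).\tag{6}$$

Thus $I^{\rm typ}$ is of order $1/N^2$ for all fixed $W$, $\Omega$ and $\gamma$. Moreover, $\lambda$ does not depend on $W$ when $W\le\Omega$, so in this range

$$\frac{I^{\rm typ}(W=\Omega)}{I^{\rm typ}(W)}\ge\frac{c\,(\Omega/W)^2}{\ln^{32}(e\Omega/W)}.\tag{7}$$

The bound is uniform in $N$, so DET survives in the thermodynamic limit. At the smallest disorder allowed by (4), the enhancement is at least $cN/\ln^{33}N$.

The mechanism agrees with the picture of Ref. [9]. Away from the chain ends, the uniform state solves the clean eigenvalue equation. A typical Anderson state therefore acquires an extended tail of amplitude only about $w/N$, and escapes through it at a rate of order $w^2/N^2$.

For $W\gg\Omega$ the current can be calculated exactly. Let $\{Y_k\}$ be a Poisson process of unit density on the real line, and define

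$$F_0=\lim_{R\to\infty}\sum_{|Y_k|<R}\frac1{Y_k},\qquad F_1=\sum_k\frac1{Y_k^2},\qquad h(x)=\ln\frac{1-2x}{1+2x}+\theta(x),$$

with $\theta(x)=-\lambda$. Let $X,X'$ be uniform in $[-\frac12,\frac12]$, independent of each other and of the $Y_k$.

**Theorem 2 (DIT).** *Let $N\to\infty$ and $W/\Omega\to\infty$, at any relative rate. If $\lambda$ tends to a finite limit, at which $h$ is evaluated, then in distribution*

$$\frac{\gamma_d}{\hbar N^2I}\longrightarrow Z_\lambda=(X-X')^2\Big[\big(F_0+h(X)\big)^2+3F_1\Big].\tag{8}$$

*Moreover, uniformly in $0<\lambda\le N$,*

$$I^{\rm typ}=\big(1+o(1)\big)\frac{\gamma_d}{\hbar N^2}\,\Phi(\lambda),\tag{9}$$

*where, with $\gamma_E$ the Euler constant and $\chi(t)=\pi t\,{\rm erf}(t/\sqrt3)+\sqrt{3\pi}\,e^{-t^2/3}$,*

$$\Phi(\lambda)=\frac{e^{3-\gamma_E}}4\exp\left\{-\int_{-1/2}^{1/2}\!dx\int_{-\infty}^\infty\!\frac{e^{-t^2}dt}{\sqrt\pi}\,\ln\big[\chi(t)^2+t^2h(x)^2\big]\right\}.\tag{10}$$

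For $\Omega\ll W\ll N\gamma$ the typical current is therefore $\Phi(0)\gamma_d/\hbar N^2$, independently of $W$, $\Omega$, $\gamma$ and $\gamma_p$. Elementary bounds on the integral give $0.18<\Phi(0)<0.30$.

Theorem 2 also revises both ends of the DIT regime. Its onset was estimated in Ref. [3] as $W_2\propto\Omega\sqrt{\ln N}$, but any prescribed accuracy is reached at a ratio $W/\Omega$ independent of $N$. Its end was identified with the closing of the gap at $W_{\rm gap}=\frac12\gamma N\ln N$, but the crossover takes place at $W\sim N\gamma$. Since $\Phi(\lambda)\simeq e^3/\lambda^2$ for large $\lambda$, the current at $W_{\rm gap}$ has already fallen by a factor of order $\ln^2N$.

*Applications to molecular chains in optical cavities.—*A chain resonant with a cavity mode $|{\rm cav}\rangle$ is described by

$$H=H_0+g\sum_j\big(|j\rangle\langle{\rm cav}|+{\rm h.c.}\big),\qquad g_c=\sqrt N g.\tag{11}$$

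Equation (5) and both theorems hold for this model, with the replacements

$$\lambda=\max(W,\Omega)^2/g_c^2,\qquad\theta(x)=\lambda x.\tag{12}$$

For $\Omega\ll W\ll g_c$ the two models have the same limiting distribution of the current. This proves, on the plateau, the equivalence proposed in Ref. [3]. They separate at $W\sim g_c$. In the cavity $\Phi(\lambda)\simeq4e^5/\lambda^2$ for large $\lambda$, so the current falls as $W^{-4}$, compared with $W^{-2}$ for long-range hopping.

*Conclusions.—*We have proved the $1/N^2$ law and the enhancement of the current by disorder, and have solved the DIT regime and its crossover. Equation (9) has no adjustable parameter.

In the DET regime our results are bounds. We have not proved monotonicity in $W$, and the constants and logarithmic powers are not optimized, so Eq. (7) is informative only asymptotically. The exact exponent remains open. About $w^{-2}$ states overlap the source and their ratios $r_\alpha$ should have Cauchy-like tails, which leads us to conjecture $N^2I^{\rm typ}\propto w^4$ up to logarithms. Losses and dephasing are outside the model.

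---

# Supplementary Material

We treat both models together, in units $\hbar=\max(W,\Omega)=1$. Thus $W=w$ and $\Omega\le1$. We write

$$u=\sum_j|j\rangle,\qquad M=N(1+\lambda)\le2N^2,\qquad[t]=\min(1,|t|),$$

and subtract the constant $\gamma/2$ from the Hamiltonian (1).

## I. Transfer time and eigenfunctions

### A. Eigenvalue equation

The site amplitudes of an eigenstate obey

$$(H_0-E)\psi=\mu u,\qquad u\cdot\psi+N\theta(E)\mu=0.\tag{S1}$$

Here $\mu=\frac\gamma2u\cdot\psi$ for long-range hopping and $\mu=-g\psi({\rm cav})$ for the cavity.

Almost surely no eigenstate vanishes at $N$. Suppose $\psi(N)=0$. Then $\mu=0$ would force $\psi=0$, so we may take $\mu=1$. Recursion from the right gives $\psi(j)$ as a polynomial in $E$ of degree $N-1-j$, independent of $\epsilon_1,\dots,\epsilon_j$. If $\psi(1)\ne0$, the second equation in (S1) leaves finitely many $E$, and the equation at site $1$ then fixes $\epsilon_1$. If $\psi(1)=0$, then $\psi(2)=1/\Omega$, and the same argument fixes $\epsilon_2$. Both events have probability zero. Hence $H$ has simple spectrum and every eigenmode of $H_{\rm eff}$ decays.

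By interlacing, at most two eigenvalues lie outside $J=[-8,8]$. For these, the Neumann series gives $|E\psi(j)/\mu+1|<1/2$ for all $j$, so that

$$|r_\alpha|\le3,\qquad\psi_\alpha(1)^2\le9/N,\qquad|\psi_\alpha(j)/\mu_\alpha|\le1.\tag{S2}$$

Also $A\ge1$, because $\sum_\alpha\psi_\alpha(1)^2=\sum_\alpha\psi_\alpha(N)^2$.

### B. Proof of Eq. (5)

Let $P=|N\rangle\langle N|$ and $\Gamma=\gamma_d/2$. Integration by parts gives $\tau=\int_0^\infty\|e^{-iH_{\rm eff}t}|1\rangle\|^2dt=S_{11}$, where $S$ is the unique solution of

$$i[H,S]-\Gamma\{P,S\}=-1.\tag{S3}$$

An equation $[H,Y]=Y'$ is solvable whenever $Y'$ has zero diagonal in the eigenbasis of $H$. The diagonal of $Y$ is then free. Since all $\psi_\alpha(N)\ne0$, it can be used to prescribe $Y|N\rangle$.

Set $S_0=\sum_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|/2\psi_\alpha(N)^2$. We can then choose a real antisymmetric $V$ and real symmetric $S_1,S_2$ such that

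$$[H,V]=1-\{P,S_0\},\qquad[H,S_1]=-[P,S_0],\qquad[H,S_2]=\{P,V\},$$

with $S_1|N\rangle=V|N\rangle$ and $S_2|N\rangle=0$. Substitution shows that $S=S_0/\Gamma+iV+\Gamma S_2$ solves (S3). Therefore $\gamma_d\tau=A+\Gamma^2B$, with $B=2(S_2)_{11}$.

The choice of $S_1$ gives $[P,S_1]=-\{P,V\}$ and $\{P,S_1\}=-[P,V]$. Consequently $S(t)=S_0+tS_1+t^2S_2$ satisfies

$$[H+tP,S(t)]=0,\qquad[H+tP,V]+\{P,S(t)\}=1.$$

These equations identify $S(t)$ as the matrix $S_0$ of the Hamiltonian $H+tP$. Hence $A$ is quadratic in $\epsilon_N$ with leading coefficient $B$, which proves Eq. (5).

Since this polynomial is positive, $B\ge0$ and $A\ge B(\epsilon_N-z_0)^2$ for some $z_0$ independent of $\epsilon_N$. Thus

$$A\le\frac{\gamma_d}I\le A\left(1+\frac{\Gamma^2}{(\epsilon_N-z_0)^2}\right)+\frac{\gamma_d}{\gamma_p}.\tag{S4}$$

## II. Estimates on the Green's function

### A. Averaging over one site

For the chain or any subchain, define

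$$G=(H_0-E)^{-1},\quad x=Gu,\quad D=u\cdot x+N\theta(E),\quad q_{ij}=x_ix_j-DG_{ij}.$$

A superscript $(k)$ means that site $k$ is removed, which is the limit $\epsilon_k\to\infty$. By (S1), the site matrix elements of $(H-E)^{-1}$ are $-q_{ij}/D$.

Fix all site energies except $\epsilon_j$. Apart from finitely many exceptions, each $E$ is an eigenvalue for exactly one value $\epsilon_j^*(E)$. Its eigenstate $\psi_E^j$ has amplitudes proportional to $q_{ij}$, with $\mu$ proportional to $x_j$. Since $dE_\alpha/d\epsilon_j=\psi_\alpha(j)^2$, a change of variables gives the standard spectral averaging formula [11]

$$\mathbb E\sum_\alpha\psi_\alpha(j)^2F(\psi_\alpha)=\frac1w\int dE\;\mathbb E\big(\mathbf 1_{|\epsilon_j^*|\le w/2}\,F(\psi_E^j)\big).\tag{S5}$$

The function $F\ge0$ may also depend on the energy and on the other $\epsilon_i$. Under this *averaging at site $j$*,

$$r_\alpha\ \to\ R_j=\frac{q_{1j}}{q_{Nj}},\qquad x_i^\alpha\equiv\frac{\psi_\alpha(i)}{\mu_\alpha}\ \to\ x_i-\frac{DG_{ij}}{x_j}.\tag{S6}$$

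Formula (S5) also holds for $H_0$, with $\psi_E^j\propto G|j\rangle$.

We use fractional moments, as in Ref. [12]. A random variable $Y$ is called *tame* if $\mathbb E|Y|^s\le Cw^{-C}$ for some $s\in(0,1)$, with $s$ and $C$ independent of all parameters and site indices. Sums and products of a bounded number of tame variables are tame, by Hölder's inequality. So is $1/(\epsilon_k-z)$ whenever $z$ is independent of $\epsilon_k$. In particular $G_{jj}$ is tame, and so is $1/G_{jj}$, by the Schur formula.

Estimates that do not involve $D$ hold for each $E\in J$. In those that do, $E$ is an additional random variable, uniform in $J$.

### B. Localization bound

We claim that $\mathcal Z_{ij}=|G_{ij}|/(1+|G_{jj}|)$ satisfies

$$\mathbb E\,\mathcal Z_{ij}^{3/2}\le Cw^{-1}e^{-cw^2|i-j|}.\tag{S7}$$

The proof follows Kunz and Souillard [13], with an uncertainty argument in the spirit of Ref. [14].

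Take $i\le j$ and define $t_k=(\epsilon_k-E)/\Omega-1/t_{k-1}$, starting from $t=\infty$ just outside the left end. Then

$$\mathcal Z_{ij}=f(t_j)\prod_{k=i}^{j-1}|t_k|^{-1},\qquad f(t)=\frac1{1+|\Omega t-z|},$$

where $z$ depends only on the sites to the right of $j$. Conditionally on $z$,

$$\mathbb E\,\mathcal Z_{ij}^p=\int f^p\,(KU_p)^{j-i}\nu,\qquad(U_p\nu)(t)=|t|^{p-2}\nu(-1/t).$$

Here $\nu\le\Omega/w$ is the density of $t_i$, and $K$ is convolution with a uniform density of width $w/\Omega\ge w$. Note that $\int f^2=2/\Omega$.

For $p=2$, both operators are contractions of $L^\infty$. Hence $\mathbb E\mathcal Z_{ij}^2\le2/w$.

For $p=1$, the operator $U_1$ is unitary on $L^2$ and exchanges $|t|<1$ with $|t|>1$. Let $\Pi$ project onto Fourier frequencies of modulus at most $1/12$. The Hilbert–Schmidt norm of $\mathbf 1_{|t|<1}\Pi$ is $(6\pi)^{-1/2}$, so $\|\Pi U_1\Pi\|\le2(6\pi)^{-1/2}<1/2$.

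The Fourier multiplier of $K$ is bounded in modulus by that of $K_0=1-\delta+\delta\Pi$, with $\delta=cw^2$. The inequality $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$ for projections, applied to $\Pi'=U_1\Pi U_1^{-1}$, gives

$$\|KU_1K\|\le\|K_0U_1K_0\|\le(1-\delta)^2+\tfrac32\delta(1-\delta)+\tfrac12\delta^2=1-\tfrac\delta2.$$

Thus $\mathbb E\mathcal Z_{ij}\le Cw^{-1/2}e^{-cw^2|i-j|}$, and the Cauchy–Schwarz inequality gives (S7).

It follows that $e^{cw^2|i-j|}G_{ij}$ and $x_j$ are tame. By the resolvent identity, cutting the chain at distance $n$ from $j$ changes $G_{jj}$ and $x_j$ by $e^{-cw^2n}$ times a tame variable.

Varying $\epsilon_j$ changes $\mathcal Z_{ij}$ by at most a factor two. Summing over $i$, we therefore obtain

$$|x_j|\le\frac{\kappa_j}{[1/G_{jj}]},\qquad\|\kappa_j\|_{3/2}\le Cw^{-C},\tag{S8}$$

with $\kappa_j$ independent of $\epsilon_j$. In particular $\mathbb P(|x_j|>t)\le Cw^{-C}/t$.

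### C. Small denominators

The real rational function $D$ maps the upper half-plane into itself. If $E$ has the standard Cauchy law, then $D(E)$ is Cauchy distributed with center ${\rm Re}\,D(i)$ and width ${\rm Im}\,D(i)$. This follows from the Poisson formula for $e^{itD}$, $t>0$; see Ref. [15].

For chains of at least $N/2$ sites, ${\rm Im}\,D(i)\ge cN$ and $cM\le|D(i)|\le M$. Hence $|1+\Omega D(i)|\ge{\rm Im}\,D(i)/|D(i)|\ge c/(1+\lambda)$. The uniform law on $J$ is bounded by a multiple of the Cauchy law, so

$$\frac DM,\qquad\frac MD,\qquad\frac1{(1+\lambda)(1+\Omega D)}\qquad\text{are tame.}\tag{S9}$$

Next let $q$ be $x_j$ or $q_{ij}$. Up to sign, $q\det(H_0-E)$ is a minor of the matrix $H_0-E$ bordered by $u$ and $-N\theta$. It is therefore affine in each $\epsilon_k$. If $q^{(k)}\neq0$, it follows that

$$q=q^{(k)}G_{kk}\,(\epsilon_k-z),$$

with $z$ independent of $\epsilon_k$. So $q^{(k)}/q$ is tame.

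Removing the neighbors of $j$ turns $x_j$ into $1/(\epsilon_j-E)$. Hence $1/x_j$ is tame. Direct calculation also gives

$$q_{Nj}^{(N-1)}=\frac{x_j^{(N-1)}}{\epsilon_N-E}\quad(j\le N-2),\qquad q_{N,N-1}^{(N-2)}=\frac{1+\Omega D_{1,\dots,N-3}}{(\epsilon_{N-1}-E)(\epsilon_N-E)-\Omega^2},$$

and $q_{jj}=-G_{jj}D^{(j)}$. Thus $1/q_{Nj}$ is tame, except for a factor $1+\lambda$ when $j=N-1$. Since $Me^{-cw^2N}\le1$ by (4), we conclude that

$$|R_j|\le\big(1+\lambda+Me^{-cw^2j}\big)\times\text{tame},\qquad M/R_1\ \text{is tame}.\tag{S10}$$

We will also use the Boole–Loomis inequality [16]. For real $v_k$ and $e_k$,

$${\rm Leb}\Big\{E:\Big|\sum_k\frac{v_k}{e_k-E}\Big|>t\Big\}\le\frac4t\sum_k|v_k|.\tag{S11}$$

## III. Scaling of the current with the system size

In this section we prove that

$$A/M^2\quad\text{and}\quad M^2/A\quad\text{are tame.}\tag{S12}$$

By (S4) and Jensen's inequality, this gives the lower bound in Theorem 1. It also gives the upper bound when $w$ exceeds any fixed constant.

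### A. Lower bound on $A$

If $A<\eta^2M^2$, then every $|r_\alpha|<\eta M$. Averaging at site $1$ and using (S2) and (S10), we get

$$\mathbb P(A<\eta^2M^2)\le18/N+Cw^{-C}\eta^s.$$

The probability vanishes for $\eta<1/M$, because $A\ge1$. Otherwise $1/N\le\sqrt{2\eta}$. Thus $M^2/A$ is tame.

### B. Resonances of the two edges

Let $\ell=\lceil C_1w^{-2}\ln N\rceil$ with $C_1$ large. For $C_0$ large, $\ell\le N/10$. We call the first and last $\ell$ sites the *edge blocks*, and the rest the *bulk*.

Let $a(E)$ be $x_1$ for the isolated left block and $b(E)$ be $x_N$ for the isolated right block. Their ratio is large near poles of $a$ and zeros of $b$. A direct average loses a factor $\ln N$ from rare coincidences of the two, which we now remove.

By (S8), $|a|\le\kappa_1/[\xi]$, where $\xi=\epsilon_1-y(E)$ and $y=E+\Omega^2G^{(1)}_{22}$.

On the right, let $m$ and $b_2$ be the last diagonal entry of $G$ and the last entry of $x$ when the block is ended at $N-2$. Eliminating the other sites gives

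$$\frac1b-(\epsilon_N-E)=\frac{\Omega(\epsilon_N-E)(1-\Omega b_2)-\Omega^2}{\zeta},$$

where $\zeta=\epsilon_{N-1}-z(E)$ and $z=E+\Omega+\Omega^2(m-b_2)$. Therefore

$$\Big|\frac1b-(\epsilon_N-E)\Big|\le\frac{C\kappa'}{[\zeta]},\qquad\kappa'=\frac{\Omega\,(1+|1-\Omega b_2|)}{1+|z|}.\tag{S13}$$

With $b_3$ defined likewise for the block ended at $N-3$, we have $z=E+\Omega+\Omega^3mb_3$. The two expressions for $z$ imply

$$\kappa'\le9+\frac{\Omega^2|m|}{1+|z|}\le9+\min\Big(\Omega^2|m|,\frac{10}{\Omega|b_3|}\Big).$$

Integrate first over $\epsilon_{N-2}$, and then use that $1/b_3$ is tame. This gives $\mathbb P(\kappa'>9+t)\le Cw^{-C}t^{-1-s}$. Fix $1<p<\min(1+s,3/2)$. Then

$$\|\kappa'\|_p\le Cw^{-C},\qquad\|\kappa'\|_p\to0\ \text{ as }\Omega\to0.\tag{S14}$$

The second statement follows by uniform integrability, since $\kappa'/\Omega$ is tame.

Write $\mathcal F_T(r)=\min(1,r^2/T^2)$.

**Lemma.** *For each integer $k_0\ge1$ there is an event $\mathcal G$, determined by the edge blocks, with $\mathbb P(\mathcal G^c)\le Cw^{-C}k_02^{-k_0}$ and the following property. If $|f|\le\kappa/([\xi][\zeta])$, where $\kappa$ does not depend on $\epsilon_1$ or $\epsilon_{N-1}$, then for all $T>0$*

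$$\mathbb E\Big(\mathbf 1_{\mathcal G}\int_J\mathcal F_T(f)\,dE\Big)\le Cw^{-C}k_0\frac{\|\kappa\|_p}T.\tag{S15}$$

*Proof.* Let $y_k,z_k$ be $y,z$ with the edge blocks shortened to $n_k=\min(\ell,\lceil Ck/w^2\rceil)$ sites. By Sec. II B, the event $\mathcal B_k(E)$ that $|y-y_k|>2^{-k}$ or $|z-z_k|>2^{-k}$ has probability at most $Cw^{-C}2^{-k}$.

Consider the two sets

$$\{E\in J:|\epsilon_1-y_k|\le2^{1-k}\},\qquad\{E\in J:|\epsilon_{N-1}-z_k|\le2^{1-k}\}.$$

They are independent. Each is a union of at most $Cn_k$ closed intervals, and contains a given energy with probability at most $2^{2-k}/w$. If they intersect, an endpoint of one lies in the other. This has probability at most $Cn_k2^{-k}/w$. Let $\mathcal G$ be the event that they are disjoint for every $k\ge k_0$.

Now split the average into the shells $2^{-k-1}<\max([\xi],[\zeta])\le2^{-k}$, $k\ge0$. Averaging over $\epsilon_1$ gives $\mathbb E\min(1,\rho^2/[\xi]^2)\le5\rho/w$ for any $\rho>0$, and $\mathbb P([\xi]\le2^{-k})\le2^{1-k}/w$. The same holds for $\zeta$. Each shell therefore contributes at most $C\kappa/(w^2T)$ after averaging over $\epsilon_1$ and $\epsilon_{N-1}$.

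On $\mathcal G$, a shell with $k\ge k_0$ can occur only on $\mathcal B_k(E)$, which does not involve these two variables. By Hölder's inequality, the contributions of these shells form a convergent geometric series. The remaining $k_0$ shells give the factor $k_0$. ∎

### C. Upper bound on $A$

Let $T=tM$ with $t\ge2$. We have

$$\mathbb P(A>T^2)\le\mathbb P(\mathcal G^c)+\mathbb E\Big(\mathbf 1_{\mathcal G}\sum_\alpha\mathcal F_T(r_\alpha)\Big).\tag{S16}$$

Eigenvalues outside $J$ contribute at most $18/T^2$. For those inside $J$, (S1) bounds $\mu^2$ by a constant times the weight on any three consecutive sites. The cavity weight is $N\lambda\mu^2$. Hence, in both models,

$$1\le\sum_{j\in\rm edges}\psi_\alpha(j)^2+C(1+\lambda)\sum_{j\in\rm bulk}\psi_\alpha(j)^2.\tag{S17}$$

We insert this inequality into (S16) and average each term at its site $j$.

*Edge sites.* Drop $\mathbf 1_{\mathcal G}$ and use $\mathcal F_T(r)\le|r/T|^s$. By (S10), the total is at most $Cw^{-C}t^{-s}(1+\ell N^{-s})\le Cw^{-C}t^{-s}$.

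*Bulk sites.* By (S6), $R_j$ is the ratio of $x_1-DG_{1j}/x_j$ and $x_N-DG_{Nj}/x_j$. These differ from $a$ and $b$ by $Me^{-cw^2\ell}$ times tame variables. The prefactor is an arbitrarily high power of $1/N$ when $C_1$ is large, while $a$ and $1/b$ are tame. So $|R_j-a/b|\le1$ except with probability $N^{-4}$. The event $\mathcal G$ does not involve $\epsilon_j$, and the Lemma applies with $\kappa=C\kappa_1(1+\kappa')$. The total is at most $Cw^{-C}(k_0/t+N^{-2})$.

Taking $k_0=\lceil\log_2t\rceil$, we obtain

$$\mathbb P(A>t^2M^2)\le Cw^{-C}(t^{-s}+N^{-2}).$$

Using (S10) in the bulk as well gives the alternative bound $Cw^{-C}N^2t^{-s}$. Since $\min(N^{-2},N^2t^{-s})\le t^{-s/2}$, this proves (S12).

## IV. Disorder-enhanced transport

### A. States at the source

Primes now refer to the chain $2,\dots,N$, with vectors extended by zero on site $1$. Put

$$y=E+\Omega^2G'_{22},\qquad\varphi=|1\rangle-\Omega G'|2\rangle,\qquad\beta=u\cdot\varphi.$$

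When $\epsilon_1=y$, the vector $\varphi$ is an eigenvector of $H_0$ with energy $E$. By (S5) for $H_0$,

$$dQ=w^{-1}\mathbf 1_{|y|\le w/2}\,dE\,d\mathbb P(\epsilon_2,\dots,\epsilon_N)\tag{S18}$$

is a probability measure. It amounts to drawing the disorder $(y,\epsilon_2,\dots,\epsilon_N)$ with its original law, and then an eigenstate of $H_0$ with probability equal to its weight on site $1$.

For $H$, solving (S1) with $\psi(1)=1$ gives

$$\psi^1_E\propto\psi=\varphi+\mu x',\qquad\mu=-\beta/D',\qquad\epsilon_1^*=y+\mu\beta.\tag{S19}$$

In the rest of this section $\Omega=1$ and $w$ is below a small constant. Let $L=\ln(1/w)$ and $n=\lceil C_2w^{-2}L\rceil$, with $C_2$ large. By (4), $n\le N/4$. We write $J_0=\{|E|\le2-L^{-2}\}$.

### B. Two weak-disorder estimates

For $E\in J_0$, the clean transfer matrix is conjugate to a rotation by a matrix of condition number at most $CL$. In these Prüfer coordinates [17], step $j$ changes the logarithm of the norm of a solution by $\epsilon_j\Lambda_j+O(w^2L^2)$. Here $|\Lambda_j|\le CL$, and $\Lambda_j$ depends only on earlier sites.

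First, apply Azuma's maximal inequality to two basis vectors over $n_1=\lfloor w^{-2}L^{-10}\rfloor$ steps. The transfer matrices have determinant one. So, except with probability $Ce^{-cL^8}$,

$$\text{all transfer matrices within sites }2,\dots,n_1\text{, and their inverses, have norm}\le CL.\tag{S20}$$

Second, let $y^{[j]}$ be $y$ computed from sites $2,\dots,j+1$. We claim that for each $E\in J_0$ there is $j\in[n/2,n]$ with

$$\mathbb P(|y^{[j]}|\le w)\le CwL.\tag{S21}$$

The proof uses a finite-length form of Furstenberg's relation between entropy and the Lyapunov exponent [18]. Take the variables $t_k$ of Sec. II B, and let $\mathcal S$ denote differential entropy. Since $\mathcal S(-1/t_k)=\mathcal S(t_k)-2\mathbb E\ln|t_k|$, the mutual information between $\epsilon_{k+1}$ and $t_{k+1}$ is

$$\mathcal I_k=\mathcal S(t_{k+1})-\mathcal S(t_k)+2\mathbb E\ln|t_k|.$$

We have $\mathcal S(t_1)=-L$ and $\mathcal S(t_{n+1})\le\mathbb E\ln\big(\pi(1+t_{n+1}^2)\big)\le CL$. The product $t_1\cdots t_n$ is, up to sign, an entry of a transfer matrix. The Prüfer expansion therefore gives $\sum_{k\le n}\mathcal I_k\le CL+Cnw^2L^2$. Hence $\mathcal I_j\le Cw^2L^2$ for some $j\in[n/2,n]$.

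Let $Y=E+1/t_j$, which has the law of $y^{[j]}$, so that $t_{j+1}=\epsilon_{j+1}-Y$. For any real $v$, integration over $\epsilon_{j+1}$ and Pinsker's inequality give

$$\frac{3w}{32}\,\mathbb P\Big(|Y+v|\le\frac w4\Big)\le{\rm Cov}\big(\epsilon_{j+1},\mathbf 1_{t_{j+1}>v}\big)\le w\sqrt{\mathcal I_j/2}.$$

This proves (S21).

### C. Amplitude at the drain

On any interval of sites, $H_0u=2u+v$, where $v_j=\epsilon_j$ except that $1$ is subtracted at both ends. Consequently

$$(2-E)x=u-Gv,\qquad u\cdot x=\frac{u\cdot u}{2-E}-\frac{u\cdot v-v\cdot Gv}{(2-E)^2}.\tag{S22}$$

Put $d(E)=(2-E)^{-1}+\theta(E)$. We show that each of the following statements holds outside a set of $Q$-measure $C/L$.

1. *$E\in J_0$ and $|d(E)|\ge(1+\lambda)L^{-2}$.* At complex energy $E+iL^{-2}=2\cos k$, the clean Green's function $G_{11}=-\sin Nk/\sin(N+1)k$ is bounded. Disorder changes it by at most $wL^4$. So every energy interval of length $L^{-2}$ has $Q$-measure at most $CL^{-2}$. The excluded part of the spectrum lies in three intervals of length $O(L^{-2})$, since $d$ is increasing with slope at least $c(1+\lambda)$ where it is small.

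2. *$\sum_{j>n}|\varphi_j|\le w$, $|\varphi_N|\le1/M$, and (S20) holds.* At fixed $E\in J_0$ these fail with probability $O(w^2)$, by (S7) and Sec. IV B. The density in (S18) is at most $1/w$.

3. *$|\beta|\le2L^3$.* We have $(E-2)\beta=v\cdot\varphi$. By completeness of the eigenstates of $H_0$, the $Q$-average of $(\sum_{j\le n}v_j\varphi_j)^2$ equals $\mathbb E\sum_{j\le n}v_j^2\le CL$. Now use Chebyshev's inequality and statements 1 and 2.

4. *$|D'|\ge M/(2L^2)$.* For the primed chain, $|u\cdot v|\le CNw$ and $\|v\|^2\le CNw^2$. By (S11), $|v\cdot G'v|>N\sqrt w$ only on an energy set of length $Cw^{3/2}$, which has $Q$-measure at most $C\sqrt w$. Elsewhere in $J_0$, (S22) gives $|D'-Nd(E)|\le CNL^4\sqrt w$.

5. *$|x'_N|\le3L^5$.* Let $\tilde b$ be $x_N$ computed from the last $n$ sites. Except with probability $O(w^2)$, we have $|x'_N-\tilde b|\le1$ and $|y-y^{[j]}|\le w/2$. For this block $\|v\|\le C\sqrt L$, which bounds the sum of the absolute residues of $(Gv)_N$. By (S11) and (S22), the set of $E\in J_0$ with $|\tilde b|>2L^5$ has length at most $CL^{-5/2}$. Since $\tilde b$ and $y^{[j]}$ are independent, (S21) bounds the exceptional $Q$-measure by $CL^{-3/2}+Cw$.

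6. *$|y|\le w/2-w/L$.* Under $Q$, the variable $y$ is uniform in $[-w/2,w/2]$.

When all six statements hold, (S19) gives

$$|\mu|\le4L^5/M,\qquad|\psi(N)|\le13L^{10}/M,\qquad|\mu\beta|\le8L^8/N\le w/L.$$

In particular $|\epsilon_1^*|\le w/2$. The vector $\psi$ obeys the transfer recursion with source $\mu$ and starts from $\psi(1)=1$. By (S20), for $j\le n_1$,

$$\big|(\psi(j),\psi(j+1))\big|\ge\frac1{CL}-CLn_1|\mu|\ge\frac cL,$$

where we used $n_1/M\le L^{-10}$. Therefore

$$\frac{\|\psi\|^2}{\psi(N)^2}\ge\Theta\equiv\frac{cM^2}{w^2L^{32}}.$$

### D. Completion of Theorem 1

By (S5) at site $1$, the states of $H$ with $\psi_\alpha(N)^{-2}\ge\Theta$ carry an average weight of at least $1-C/L$ on that site. By Markov's inequality, they carry at least half of it with probability $1-C/L$. On this event $A\ge\Theta/2$.

On the complement we use (S12), which gives $\mathbb P\big(\ln(\Theta/A)>CL+t\big)\le e^{-st}$. The complement thus contributes at most $CL\cdot C/L+1/s\le C$ to $\mathbb E\ln(\Theta/A)$. Hence $\mathbb E\ln A\ge\ln\Theta-C$. Together with $I\le\gamma_d/A$, this is the upper bound in Eq. (6). ∎

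## V. Disorder-independent transport

Now $w=1$, $\Omega\to0$ and $N\to\infty$. Error terms are meant in probability. Integrating the product formula of Sec. II B one site at a time gives, for each fixed $s<1$,

$$\mathbb E|G_{ij}/G_{jj}|^s\le(C\Omega^s)^{|i-j|},\qquad\mathbb E|G_{ij}|^s\le C(C\Omega^s)^{|i-j|}.\tag{S23}$$

### A. Reduction to a single energy

For a quantity indexed by eigenstates, write $\|f_\alpha\|_*=(\sum_\alpha f_\alpha^2)^{1/2}$. We apply the argument of Sec. III C twice more. States outside $J$ contribute $O(1)$ in both cases, by (S2).

First, $\|x_i^\alpha\|_*/M$ is tame, uniformly in $i$. To see this, place the cavity weight in (S17) on the sites with $|j-i|>N/4$, and use (S6). The term $x_i$ contributes $CM/T$, because $\mathbb E\mathcal F_T(x_i)\le C/T$ by (S8). The terms $DG_{ij}/x_j$ contribute $C(M/T)^s$ in total.

Second, the equation at site $N$ gives

$$\delta_\alpha\equiv r_\alpha-(\epsilon_N-E_\alpha)x_1^\alpha=\Omega\,r_\alpha\,x^\alpha_{N-1}.$$

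We claim that $\|\delta_\alpha\|_*=o(M)$. Take $T=\eta M$ with $\eta>0$ fixed.

- On the left edge, $\delta_\alpha$ becomes $\Omega R_j$ times a tame variable. These sites contribute $C(\Omega/\eta)^s$.
- On the right edge, use $|\delta_\alpha|\le|r_\alpha|+9|x_1^\alpha|$. These sites contribute $C\ell(\eta N)^{-s}$.
- In the bulk, apply the Lemma to $f=a(1/b-\epsilon_N+E)$, with $\kappa=C\kappa_1\kappa'$. The contribution tends to zero by (S14).

Letting $k_0\to\infty$ afterwards proves the claim.

We now work under $Q$, which leaves the law of the disorder unchanged. Since $y-E\to0$, the law of $(E,\epsilon_2,\dots,\epsilon_N)$ under $Q$ is within $o(1)$, in total variation, of independent uniform variables on $[-\frac12,\frac12]$. By (S23), $\varphi\to|1\rangle$ in $\ell^1$ and $\beta\to1$.

Projecting (S1) on $\varphi$ gives $\varphi\cdot x^\alpha=\beta/(E-E_\alpha)$. Hence

$$\Big\|x_1^\alpha-\frac\beta{E-E_\alpha}\Big\|_*\le\sum_{i\ge2}|\varphi_i|\,\|x_i^\alpha\|_*=o(M),$$

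where the last step uses a small fractional moment, (S23) and the Cauchy–Schwarz inequality. Replacing $\epsilon_N-E_\alpha$ by $\epsilon_N-E$ costs only $O(\sqrt N)$ in this norm. Thus

$$A=(\epsilon_N-E)^2\,{\rm Tr}(H-E)^{-2}+o(M^2).$$

At $\epsilon_1=y$, Eq. (S19) gives $\epsilon_1-\epsilon_1^*=\beta^2/D'$. The Schur formula at site $1$ then reads

$$(H-E)^{-1}=G'-\frac{x'x'^T}{D'}+\frac{D'}{\beta^2}\psi\psi^T=G'+\frac{D'}{\beta^2}\varphi\varphi^T-\frac{\varphi x'^T+x'\varphi^T}\beta.$$

In the cavity model $x'$ has an extra component $-1/g$, whose square $N\lambda$ is negligible compared with $M^2$. The cross terms in the trace of the square are at most $M$ times a tame variable, since $\varphi\cdot x'$, $\varphi\cdot G'\varphi$ and $\varphi\cdot G'x'$ are tame. We obtain

$$A=(\epsilon_N-E)^2\big(D'^2+2\|x'\|^2+{\rm Tr}\,G'^2\big)+o(M^2).\tag{S24}$$

### B. Poisson limit

For $\Omega=0$, Poisson limits of such resolvent sums appear in Refs. [4,15]. We need them when $\Omega\to0$ arbitrarily slowly.

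Let $e_k$ be the levels of the primed chain, and $\omega_k$ the squared overlaps of its normalized eigenvectors with $u$. Equations (S5) and (S23) give $\mathbb E\sum_k\min(1,|\omega_k-1|)=o(N)$. Because $\omega_k\ge0$ and $\sum_k(\omega_k-1)=0$, this implies $\mathbb E\sum_k|\omega_k-1|=o(N)$. By (S11),

$$u\cdot x'={\rm Tr}\,G'+o(N).$$

Likewise $\|x'\|^2={\rm Tr}\,G'^2+o(N^2)$, since

$$\int\min\Big(1,\sum_k\frac{|\omega_k-1|}{N^2(e_k-E)^2}\Big)dE\le\frac4N\sum_k|\omega_k-1|^{1/2}\to0.$$

It remains to find the joint law of the two traces. Cut the chain into blocks of $n=\lfloor N^{1/20}\rfloor$ sites, and let $\hat G$ be the block-diagonal Green's function. The resolvent identity and (S23) give

$$\mathbb E|G'_{ij}-\hat G_{ij}|^s\le C\sum_{{\rm cuts}\ k}e^{-c(|i-k|+|j-k|)}$$

for $s=1/3$. Interpolation with the bounded moment of order $0.995$ extends this to $s=0.99$. Hence $\sum_{ij}|G'_{ij}-\hat G_{ij}|=o(N)$. This controls both the trace and the Hilbert–Schmidt norm. The last block, which contains $\epsilon_N$, is also negligible by (S23).

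At fixed $E$ the remaining blocks are independent. For real $q$ and $\sigma\ge0$, each contributes to $\mathbb E\exp(iq\,{\rm Tr}\,\hat G/N-\sigma\,{\rm Tr}\,\hat G^2/N^2)$ a factor

$$\mathbb E\prod_k(1+f_k),\qquad f_k=f\big(N(e_k-E)\big),\qquad f(t)=e^{iq/t-\sigma/t^2}-1,$$

where the $e_k$ are now the levels of the block.

We use two standard estimates. Wegner's [11] states that the averaged density of states per site satisfies $\varrho\le1$. Minami's [19] states that the number $\mathcal N$ of levels in an interval of length $\eta$ satisfies $\mathbb E\,\mathcal N(\mathcal N-1)\le C(n\eta)^2$.

Since $|1+f|\le1$, the product differs from $1+\sum_kf_k$ by at most $\sum_{k<l}|f_kf_l|$. Also $|f(t)|\le C/(1+|t|)$. Pairs with both levels within $N^{-3/5}$ of $E$ contribute $Cn^2N^{-6/5}$ on average, by Minami's estimate. The other pairs contribute $Cn^2N^{-7/5}\ln N$, by Wegner's. Both errors are $o(n/N)$. The product over blocks is therefore

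$$\exp\Big\{(1+o(1))\int\varrho(e)\,Nf\big(N(e-E)\big)\,de+o(1)\Big\}.$$

The density $\varrho\le1$ has integral one and is supported in $|e|\le\frac12+2\Omega$. It thus converges in $L^2$ to the indicator of $[-\frac12,\frac12]$. The Fourier transform of $f$ is bounded, because $f(t)-iqt/(1+t^2)$ is integrable. We may therefore replace $\varrho$ by that indicator, with an error that vanishes in $L^2(dE)$. The exponent tends to

$$iq\ln\frac{1-2E}{1+2E}-\Psi(q,\sigma),\qquad\Psi(q,\sigma)=\int_{-\infty}^\infty\Big(1-e^{-\sigma/t^2}\cos\frac qt\Big)dt.$$

By the exponential formula for Poisson processes, $e^{-\Psi}=\mathbb E\,e^{iqF_0-\sigma F_1}$. So, jointly in distribution,

$$\Big(E,\ \epsilon_N,\ \frac{D'}N-h(E),\ \frac{\|x'\|^2}{N^2},\ \frac{{\rm Tr}\,G'^2}{N^2}\Big)\to(X,X',F_0,F_1,F_1).\tag{S25}$$

Finally $\Gamma\le C\Omega\to0$, so (S4) gives $\gamma_d/I=A+o(M^2)$. Equations (S24) and (S25) prove Eq. (8).

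### C. Typical current

Consider a sequence along which $\lambda$ converges in $[0,\infty]$. By (S24) and (S25), $\gamma_d/(M^2I)$ and $Z_\lambda/(1+\lambda)^2$ have the same limiting law. The logarithm of the first is uniformly integrable, by (S4) and (S12). The second inherits the same bounds through Eq. (8). Therefore Eq. (9) holds uniformly in $\lambda$, with $\Phi=\exp(-\mathbb E\ln Z_\lambda)$.

To evaluate it, note that $\partial_q^2\Psi=\sqrt{\pi/\sigma}\,e^{-q^2/4\sigma}$ and $\Psi(0,\sigma)=2\sqrt{\pi\sigma}$. Since $\Psi$ is even in $q$,

$$\Psi(q,\sigma)=\pi q\,{\rm erf}\frac q{2\sqrt\sigma}+2\sqrt{\pi\sigma}\,e^{-q^2/4\sigma}.$$

Let $\Sigma=(F_0+h)^2+3F_1$, and let $t$ be an independent variable with density $e^{-t^2}/\sqrt\pi$. Gaussian linearization of the square gives

$$\mathbb E\,e^{-\sigma\Sigma}=\mathbb E\exp\big\{-2\sqrt\sigma\,\big(\chi(t)-ith(X)\big)\big\}.$$

We combine this with

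$$\ln\Sigma=\int_0^\infty\frac{e^{-\sigma}-e^{-\sigma\Sigma}}\sigma\,d\sigma,\qquad\int_0^\infty\frac{e^{-\sigma}-e^{-z\sqrt\sigma}}\sigma\,d\sigma=2\ln z+\gamma_E\quad({\rm Re}\,z>0).$$

The result is $\mathbb E\ln\Sigma=\gamma_E+\ln4+\mathbb E\ln(\chi^2+t^2h^2)$. Since $\mathbb E\ln(X-X')^2=-3$, Eq. (10) follows. ∎

For $\lambda=0$, we have $\sqrt{3\pi}\le\chi(t)\le\sqrt{3\pi}\,e^{t^2/3}$ and $\mathbb E\,t^2h^2=\pi^2/6$. Jensen's inequality then gives

$$\frac{e^{-1/3}}{1+\pi/18}\le\frac{12\pi\,\Phi(0)}{e^{3-\gamma_E}}\le1,$$

which is the range quoted in the main text. As $\lambda\to\infty$, $Z_\lambda/\lambda^2$ tends to $(X-X')^2$ for long-range hopping and to $(X-X')^2X^2$ for the cavity. Hence $\lambda^2\Phi$ tends to $e^3$ and $4e^5$, respectively.
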